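\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Pic}{\mathrm{Pic}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\pair}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A determinant of differentials and the bigness of the admissible canonical bundle}
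\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of Yuan \cite{Yua} that the admissible canonical bundle of a maximally varying family of curves is nef and big. The proof has three parts.
\begin{enumerate}[(1)]
\item For a single curve over a global field, bound the self-intersection number of this bundle from below by a sum of local terms, defined by a determinant of differentials (cf. \S\ref{sec global}).
\item Bound each local term from below (cf. \S\ref{sec local}).
\item Pass from single curves to families (cf. \S\ref{sec big}).
\end{enumerate}
The original proof rests on Zhang's $\varphi$-invariant and on Cinkir's inequality for metrized graphs. Neither is used here.

\subsection{The bigness theorem}

Let the base ring $k$ be $\ZZ$ or a field. By a \emph{family of genus $g$ over $k$} we mean a smooth projective morphism $\pi:X\to S$ whose fibers are geometrically connected curves of genus $g$, where $S$ is normal, integral, flat and quasi-projective over $k$. It has \emph{maximal variation} if the map from $S$ to the coarse moduli scheme $M_{g,k}$ is generically finite. Its admissible canonical bundle $\ol\omega_{X/S,a}$ is an adelic line bundle in the sense of Yuan--Zhang \cite{YZ}; the definition is recalled in \S\ref{sec def}.

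\begin{thm}[{\cite[Thm. 1.3]{Yua}}] \label{main}
For every family $X\to S$ of genus $g>1$ over $k$ with maximal variation, $\ol\omega_{X/S,a}$ is nef and big on $X$.
\end{thm}

We deduce it from the following inequalities for single curves. Write $\ell(\Gamma_v)$ for the total length of the reduction graph at a finite place $v$. Set $d_K=[K:\QQ]$ for a number field $K$, and $d_K=0$ for a function field.

\begin{thm} \label{single}
For each $g>1$ there is a constant $c>0$ such that every curve $C$ of genus $g$ with semistable reduction over a global field $K$ satisfies the following.
\begin{enumerate}[(1)]
\item $\ol\omega_{C/K,a}^2\geq c\,\big(d_K+\sum_{v\nmid\infty}\ell(\Gamma_v)\big)$.
\item If $K$ is a function field, then $\ol\omega_{C/K,a}^2\geq c\,\deg\lambda$, where $\lambda$ is the Hodge line bundle of the stable model of $C$.
\end{enumerate}
\end{thm}

These inequalities are also known, with far better constants than ours; see \cite[Thm. 1.4]{Yua} and \cite{Wil1, Wil2, YYZ}. Our contribution is the proof.

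\subsection{Earlier proofs}

Yuan's proof is a family version of three results. They are Zhang's computation of the local invariants $\varphi_v$ by an intersection theory on the square of the reduction graph \cite{Zha4}, de Jong's lower bound of $\ol\omega_{C/K,a}^2$ by $\sum_v\varphi_v$ \cite{dJo}, and Cinkir's lower bound of $\varphi_v$ by $\ell(\Gamma_v)$ \cite{Cin}. The last was a conjecture of Zhang, and its proof is a long study of electrical networks. Yuan assembles the local invariants into adelic divisors on $S$ and applies the Noether formula. At archimedean places, he bounds $\varphi_v$ from below by showing that it tends to infinity at the boundary of the moduli space.

The archimedean bound has since been proved directly by Yu--Yuan--Zhou \cite{YYZ}, using hyperbolic geometry, and by Wilms \cite{Wil2}, using osculating flags. At the finite places, these papers and Looper--Silverman--Wilms \cite{LSW} still rely on \cite{Zha4, Cin}. In another direction, Lin--Lu--Yap \cite{LLY} obtain uniform height gaps for subvarieties of abelian varieties by proving the Bogomolov conjecture over globally valued fields. Their result is much more general, and it needs Arakelov theory over adelic curves together with the tropical method of Gubler and Yamaki.

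\subsection{Idea of the proof}

Let $\eta_1,\dots,\eta_g$ be a basis of $H^0(C,\omega_{C/K})$, and consider the section
$$s(x_1,\dots,x_g)=\det\big(\eta_j(x_l)\big)$$
of the canonical bundle of $C^g$. At each place $v$ there are two natural probability measures on $C^g$: the power $\alpha_v$ of the admissible measure of $C$, and the pull-back $\beta_v$ of the Haar measure of the Jacobian $J$. Put
$$\psi_v=\int\log\|s\|_v\,d\beta_v-\int\log\|s\|_v\,d\alpha_v.$$

\medskip\noindent\emph{Step 1}.
The sum $\sum_v\psi_v$ is at most a multiple of $\ol\omega_{C/K,a}^2$. The reason is that each component of $\div(s)$ is either a diagonal or is contracted by $C^g\to J$.

\medskip\noindent\emph{Step 2}.
Each $\psi_v$ is the $\alpha_v$-integral of a non-negative function, which is large where $s$ is small. At an archimedean place, this is because $\beta_v$ is proportional to $|s|^2$. At a finite place, it is because $\beta_v$ is carried by the set where the model norm of $s$ is maximal.

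\medskip\noindent\emph{Step 3}.
With a probability bounded below in terms of $g$, all of $g$ independent points of $C$ fall into a region on which a single differential is small. Then $s$ is small, and this bounds $\psi_v$ from below.

\medskip
The comparison of $\alpha_v$ with $\beta_v$ is the idea of Ullmo's proof of the Bogomolov conjecture \cite{Ull}; see also Zhang \cite{Zha3}, and Gubler \cite{Gub1} and Yamaki \cite{Yam} for finite places. In place of equidistribution we use the one test function $\log\|s\|$, for which the difference has the same sign at every place. Intersecting with nef pull-backs of the theta bundle follows de Jong \cite{dJo}, and contracted divisors are exploited in \cite{LLY}. The relation between $|s|^2$ and the Haar measure is classical, and is used by Faltings \cite{Fal}. Our Lemmas \ref{marginal} and \ref{unit} have combinatorial counterparts in the theory of spanning trees and break divisors \cite{ABKS}.

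From \cite{Yua} we need only the definition of $\ol\omega_{X/S,a}$. Besides the foundational facts listed in \S\ref{sec review}, we quote three results: the description of the canonical measure of an abelian variety (\S\ref{sec nonarch}), the theorem of successive minima (\S\ref{sec criterion}), and the bigness of the Hodge bundle (\S\ref{sec geometric}).

\subsection{Notations and terminology}

Curves over a field are smooth, projective and geometrically connected unless called stable or nodal, and $g>1$ throughout. Tensor products are written additively, and identities between adelic line bundles are taken with $\QQ$-coefficients.

A \emph{global field} $K$ is a number field or a function field of one variable over an arbitrary field $k$. Its \emph{places} $v$ are the finite places and, for a number field, the $d_K$ embeddings into $\CC$. At a finite place with uniformizer $\varpi$, we take $-\log|\varpi|_v$ to be $\log\#k(v)$ for a number field and $[k(v):k]$ for a function field. Thus the product formula holds without weights. Analytic spaces at $v$ are taken over a completed algebraic closure of $K_v$.

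\section{The admissible canonical bundle} \label{sec review}

This section collects the definitions and the standard facts that we use. Nothing in it is new.

\subsection{Review on adelic line bundles}

Nef adelic line bundles are stable under sums and pull-backs. Their intersection numbers are non-negative and satisfy the projection formula, and a nef adelic line bundle is big exactly when its top self-intersection number is positive \cite[\S4.1, Thm. 5.2.2]{YZ}.

For a family $\pi:X\to S$, the Deligne pairing $\pi_*\pair{\cdot,\cdot}$ preserves nefness, commutes with base change, and satisfies $\pi_*\pair{\ol L,\pi^*\ol M}=(\deg L)\ol M$, where $\deg L$ is the degree on the fibers \cite[Thm. 4.1.3, Lem. 4.6.1]{YZ}.

On the relative Jacobian $J\to S$, let $\Theta$ be the symmetric rigidified line bundle that is fiberwise algebraically equivalent to twice a theta divisor; it is unique up to torsion. It has a canonical nef adelic extension $\ol\Theta$ with $[2]^*\ol\Theta=4\ol\Theta$ \cite[Thm. 6.1.1]{YZ}. Let $\ol P$ be an integrable adelic line bundle on $X$ of degree zero and curvature zero on all fibers, and let $[P]:S\to J$ be its class. The Hodge index theorem \cite[\S6.5]{YZ} states that
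\begin{equation}\label{hodge}
\pi_*\pair{\ol P,\ol P}=-[P]^*\ol\Theta.
\end{equation}
(The hypothesis there is that $\ol P$ pairs trivially with vertical bundles. This follows from zero curvature by the integration formula \cite[Thm. 4.6.2]{YZ}.)

Finally, let $Y$ be a projective variety of dimension $n$ over a global field, let $\ol L,\ol M$ be nef adelic line bundles on $Y$, and let $s$ be a nonzero section of $L$. The measures $c_1(\ol M)_v^n$ do not charge proper Zariski closed subsets, $\log\|s\|_v$ is integrable, and we have the \emph{induction formula} \cite[Thm. 4.1]{CT}
\begin{equation}\label{induction}
\ol L\cdot\ol M^n=\ol M^n\cdot\div(s)-\sum_v\int_{Y_v^\an}\log\|s\|_v\,c_1(\ol M)_v^n.
\end{equation}

\subsection{Admissible metrics} \label{sec metrics}

Let $C$ be a curve of genus $g$ over a complete valued field. Arakelov \cite{Ara} and Zhang \cite{Zha1} define a probability measure $\mu$ on $C^\an$, and metrics on the canonical bundle $\omega$ and on the bundle $\CO(\Delta)$ of the diagonal of $C^2$. Denote the metrized bundles by $\ol\omega$ and $\ol\Delta$, and the symmetric Green's function of $\ol\Delta$ by $G$. They satisfy
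\begin{equation}\label{admissible}
\begin{gathered}
c_1(\ol\omega)=(2g-2)\mu,\qquad c_1(\ol\Delta|_{x\times C})=\mu,\\
\int G(x,\cdot)\,d\mu=0,\qquad \ol\Delta|_\Delta=-\ol\omega.
\end{gathered}
\end{equation}
Over $\CC$, we have $\mu=\frac{i}{2g}\sum_j\eta_j\wedge\ol\eta_j$ for a basis $(\eta_j)$ of $H^0(C,\omega)$ that is orthonormal for $\frac i2\int\eta\wedge\ol{\eta'}$.

Suppose that the valuation is discrete and that $C$ has a stable model. The reduction graph $\Gamma$ is a subset of $C^\an$, with a retraction $\tau:C^\an\to\Gamma$. A node with local equation $uw=a$ gives an edge $e$ of length $\ell(e)=-\log|a|$, and there are at most $3g-3$ edges. Zhang's construction \cite[\S\S3--4]{Zha1} reads as follows.
\begin{enumerate}[(Z1)]
\item The measure $\mu$ is supported on $\Gamma$. On the interior of an edge $e$, it has constant density $1/(g(\ell(e)+r_e))$, where $r_e$ is the resistance between the ends of $e$ in the rest of the graph. So the density is $0$ if $e$ is a bridge, and at least $1/(g\,\ell(\Gamma))$ otherwise.
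\item Let $G_\Gamma$ be the continuous symmetric function on $\Gamma^2$ such that $G_\Gamma(x,\cdot)$ has Laplacian $\delta_x-\mu$ and $\mu$-integral zero. Then $G(x,y)=G_\Gamma(x,\tau y)$ for $x\in\Gamma$ and algebraic points $y$ of $C$.
\item The metric of $\ol\omega$ at $x$ is $\exp(G_\Gamma(\tau x,\tau x))\,\|\cdot\|_0$, where $\|\cdot\|_0$ is the metric defined by the dualizing sheaf of the stable model.
\end{enumerate}
The resistance between $x,y\in\Gamma$ is $G_\Gamma(x,x)-2G_\Gamma(x,y)+G_\Gamma(y,y)$, and it is at most $\ell(\Gamma)$. Integrating in both variables gives
\begin{equation}\label{diagonal}
\int G_\Gamma(x,x)\,d\mu(x)\leq\frac12\,\ell(\Gamma).
\end{equation}

\subsection{Definition and nefness} \label{sec def}

For a family $\pi:X\to S$, let $\ol T$ be the pull-back of $\ol\Theta$ by the map $X\to J$ sending $x$ to $(2g-2)x-\omega_{X/S}$. As in \cite[\S1.3]{Yua}, define
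\begin{equation}\label{definition}
\ol N=\frac{\pi_*\pair{\ol T,\ol T}}{16g(g-1)^3},\qquad
\ol\omega_{X/S,a}=\frac{\ol T+\pi^*\ol N}{4g(g-1)}.
\end{equation}
Both are nef because $\ol\Theta$ is nef, and both commute with base change.

Yuan also characterizes $\ol\omega_{X/S,a}$ by its metrics on the fibers. For completeness, we include the verification that the two descriptions agree, which is a form of the computation in \cite[\S2.3]{Yua}.

\begin{lem}\label{agree}
Let $\ol\omega$ and $\ol\Delta$ be integrable adelic extensions of $\omega_{X/S}$ and $\CO(\Delta)$ satisfying \eqref{admissible} on all fibers. Then $\ol\omega=\ol\omega_{X/S,a}$ and $\pi_*\pair{\ol\omega,\ol\omega}=\ol N$.
\end{lem}

\begin{proof}
Consider the family $p_1:X\times_SX\to X$. For $\ol A=\ol\Delta$ or $p_2^*\ol\omega$, the canonical isomorphism $p_{1*}\pair{\ol\Delta,\ol A}\to\ol A|_\Delta$ is an isometry, since the logarithm of its norm is a multiple of $\int G(x,\cdot)\,d\mu=0$. Apply \eqref{hodge} to $\ol P=(2g-2)\ol\Delta-p_2^*\ol\omega$ and expand. We obtain
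$$\ol T=4g(g-1)\,\ol\omega-\pi^*\pi_*\pair{\ol\omega,\ol\omega}.$$
Pairing this with itself gives $\pi_*\pair{\ol T,\ol T}=16g(g-1)^3\pi_*\pair{\ol\omega,\ol\omega}$, and both assertions follow.
\end{proof}

The same argument applies to a curve $C$ over a global field $K$, where \eqref{definition} therefore gives Zhang's bundle $\ol\omega_{C/K,a}$. Hence, for a point $y\in S$ whose residue field is a number field (if $k=\ZZ$) or a function field of one variable over $k$ (if $k$ is a field),
\begin{equation}\label{fiber}
\wh\deg(\ol N|_y)=\ol\omega_{X_y/y,a}^2.
\end{equation}

\section{The determinant of differentials} \label{sec global}

In this section we prove Theorem \ref{single}, apart from the local estimates, which are the subject of \S\ref{sec local}.

\subsection{Two measures on the product} \label{sec two}

Let $C/K$ be as in Theorem \ref{single}, and write $\ol\omega=\ol\omega_{C/K,a}$. A finite extension of $K$ multiplies every term of the theorem by its degree. So we may assume that there is a line bundle $\xi$ on $C$ with $(2g-2)\xi=\omega$. Put $Y=C^g$, and consider
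$$\iota:C\to J,\quad x\mapsto x-\xi,\qquad\quad
\sigma:Y\to J,\quad (x_j)\mapsto\sum_j\iota(x_j).$$
The map $\sigma$ is generically finite of degree $g!$. The sum of $g-1$ copies of $\iota(C)$ is a symmetric theta divisor $\theta$. Let $\ol\theta=\frac12\ol\Theta$ be its canonically metrized line bundle. Then $\ol T=8(g-1)^2\iota^*\ol\theta$, so \eqref{definition} becomes
\begin{equation}\label{pullback}
\iota^*\ol\theta=\frac{g}{2g-2}\,\ol\omega-\frac{1}{8(g-1)^2}\,\pi^*\ol N.
\end{equation}
In particular, $\ol\omega-\iota^*\ol\theta$ is nef. On $Y$ we have the two nef adelic line bundles
$$\ol W=\sum_jp_j^*\ol\omega,\qquad \ol B=\sigma^*\ol\theta,$$
of degrees $W^g=g!\,(2g-2)^g$ and $B^g=(g!)^2$. By the parallelogram law for $\ol\theta$,
\begin{equation}\label{domination}
g\ol W-\ol B=g\sum_jp_j^*(\ol\omega-\iota^*\ol\theta)+\sum_{j<l}(\iota p_j-\iota p_l)^*\ol\theta
\quad\text{is nef.}
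\end{equation}

For each place $v$, define probability measures on $Y_v^\an$ by
$$\alpha_v=c_1(\ol W)_v^g/W^g,\qquad \beta_v=c_1(\ol B)_v^g/B^g.$$
The image of $\alpha_v$ in $(C_v^\an)^g$ is the product of $g$ copies of $\mu_v$ (cf. \cite[\S2]{CL}).

Choose a basis $\eta_1,\dots,\eta_g$ of $H^0(C,\omega)$. Then $s=\det(p_l^*\eta_j)$ is a nonzero section of $W$. We have $s(x)\neq0$ if and only if the divisor $D=x_1+\dots+x_g$ is reduced and $h^0(\omega-D)=0$. By Riemann--Roch, the last condition means $h^0(D)=1$. Set
$$\psi_v=\int\log\|s\|_v\,d\beta_v-\int\log\|s\|_v\,d\alpha_v.$$
A change of basis multiplies $s$ by a scalar, so we may compute $\psi_v$ in a basis adapted to $v$.

\begin{prop}\label{upper}
There is $c_1>0$ depending only on $g$ such that $\sum_v\psi_v\leq c_1\,\ol\omega^2$.
\end{prop}

\begin{prop}\label{lower}
There is $c_2>0$ depending only on $g$ such that $\psi_v\geq c_2$ for archimedean $v$, and $\psi_v\geq c_2\,\ell(\Gamma_v)$ for finite $v$.
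\end{prop}

Together they give Theorem \ref{single}(1).

\subsection{The global inequality}

\begin{proof}[Proof of Proposition \ref{upper}]
On $C^n$, a product of $n+1$ of the bundles $p_j^*\ol\omega$ equals $(2g-2)^{n-1}\ol\omega^2$ if every index $j$ occurs, and vanishes otherwise. Apply \eqref{induction} with $\ol L=\ol M=\ol W$. As $\ol W^g\cdot\div(s)\geq0$, we get
\begin{equation}\label{first}
-\sum_v\int\log\|s\|_v\,d\alpha_v\leq\frac{\ol W^{g+1}}{W^g}=\frac{g(g+1)}{4(g-1)}\,\ol\omega^2.
\end{equation}
Apply it again with $\ol L=\ol W$ and $\ol M=\ol B$. As $\ol W\cdot\ol B^g\geq0$, we get
\begin{equation}\label{second}
\sum_v\int\log\|s\|_v\,d\beta_v\leq\frac{\ol B^g\cdot\div(s)}{B^g}.
\end{equation}

Let $E$ be a component of $\div(s)$ other than the diagonals $\Delta_{jl}=\{x_j=x_l\}$. At a general point of $E$, the class $\omega-\sum_jx_j$ is effective of degree $g-2$. Thus $\dim\sigma(E)\leq g-2<\dim E$, and $\ol B^g\cdot E=0$ by the projection formula.

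A diagonal $\Delta_{jl}$ has multiplicity at most $2g-2$ in $\div(s)$, since $W$ has degree $2g-2$ in each variable. By \eqref{domination},
$$\ol B^g\cdot\Delta_{jl}\leq g^g\,\ol W^g\cdot\Delta_{jl}.$$
On $\Delta_{jl}\simeq C^{g-1}$, the bundle $\ol W$ restricts to $2p_1^*\ol\omega+p_2^*\ol\omega+\dots+p_{g-1}^*\ol\omega$. So the right-hand side is $\ol\omega^2$ times a constant depending only on $g$. Now add \eqref{first} and \eqref{second}.
\end{proof}

\subsection{The Hodge bundle}

\begin{proof}[Proof of Theorem \ref{single}(2) by Theorem \ref{single}(1)]
At each place $v$, write $\eta_1\wedge\dots\wedge\eta_g$ as $b_v$ times a local generator of $\lambda$. Then $\deg\lambda=-\sum_v\log|b_v|_v$, and $\|s\|_0\leq|b_v|_v$ on $Y_v^\an$. By (Z3) and \eqref{diagonal},
$$\int\log\|s\|_v\,d\alpha_v\leq\log|b_v|_v+\frac g2\,\ell(\Gamma_v).$$
Summing over $v$ and using \eqref{first}, we find
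$$\deg\lambda\leq\frac{g(g+1)}{4(g-1)}\,\ol\omega^2+\frac g2\sum_v\ell(\Gamma_v).$$
Part (1) bounds the last sum by a multiple of $\ol\omega^2$. Part (2) follows after decreasing $c$.
\end{proof}

\section{Lower bounds of the local terms} \label{sec local}

This section proves Proposition \ref{lower}. We fix a place and drop it from the notation. In both cases we first show that
\begin{equation}\label{same}
p_{j*}\beta=\mu,\qquad j=1,\dots,g.
\end{equation}
The same holds for $\alpha$, and changing the metric of $\omega$ changes $\log\|s\|$ by a function of the form $\sum_jf(x_j)$. So \eqref{same} allows us to compute $\psi$ with \emph{any} continuous metric on $\omega$, keeping the measures $\alpha$ and $\beta$ fixed.

\subsection{The archimedean case}

Take the basis $(\eta_j)$ orthonormal, and give $\omega$ the metric $\|\cdot\|_0$ with $\sum_j\|\eta_j\|_0^2=1$ at every point. Viewed as a $g$-form on $Y$, the section $s$ is the pull-back by $\sigma$ of an invariant $g$-form on $J$. Since $c_1(\ol\theta)^g$ is a Haar measure, $\beta$ is proportional to $\|s\|_0^2\,\alpha$.

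Expand the determinant and its conjugate in $\|s\|_0^2\,\alpha$, and integrate out all variables but one. By orthonormality, only the pairs of equal permutations contribute, and the result is $g^{-g}g!\,\mu$. This proves \eqref{same}, and shows that
$$\beta=\rho\,\alpha,\qquad \rho=\frac{g^g}{g!}\,\|s\|_0^2.$$
Consequently
$$\psi=\frac12\int(\rho-1)\log\rho\;d\alpha.$$
The integrand is non-negative, and it is at least $\frac12\log2$ where $\rho\leq\frac12$.

We have $\|s(x)\|_0=|\det(u_1,\dots,u_g)|$, where $u_l\in\CC^g$ is a unit vector representing the image of $x_l$ under the canonical map $C\to\PP^{g-1}$. As $g>1$, this determinant vanishes when the $g$ points of $\PP^{g-1}$ coincide. By compactness, we can cover $\PP^{g-1}(\CC)$ by $m$ open sets such that $\frac{g^g}{g!}|\det|^2\leq\frac12$ whenever all $g$ points lie in the same set. The number $m$ depends only on $g$. The preimage $U\subset C$ of one of these sets has $\mu(U)\geq1/m$, and $\rho\leq\frac12$ on $U^g$. Therefore
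$$\psi\geq\frac{\log2}{4m^g}.$$

\subsection{The non-archimedean case} \label{sec nonarch}

Extending the valued field changes neither $\psi$ nor $\Gamma$. So we work over a complete discretely valued field $F$ with valuation ring $R$ and algebraically closed residue field $\kappa$. Take $(\eta_j)$ to be an $R$-basis of the module $\Lambda$ of global sections of the dualizing sheaf of the stable model. We use the model metric $\|\cdot\|_0$ of (Z3), so that $\|s\|_0\leq1$ everywhere.

Let $\CG$ be the identity component of the N\'eron model of $J$, and let $\zeta\in J^\an$ be the point reducing to the generic point of $\CG_\kappa$. The skeleton of $J^\an$ is a real torus with origin $\zeta$, on which $J(\ol F)$ acts by translations with dense orbits \cite[\S6.5]{Ber}. The measure $c_1(\ol\theta)^g$ is a Haar measure on this torus \cite[Cor. 7.3]{Gub2}. Hence:
\begin{enumerate}
\item[(H)] The measure $\sigma_*\beta$ is invariant under translation by $J(\ol F)$, and the points $z+\zeta$ with $z\in J(\ol F)$ are dense in its support.
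\end{enumerate}

\begin{lem}\label{marginal}
The equality \eqref{same} holds.
\end{lem}

\begin{proof}
By symmetry, $\mu'=p_{j*}\beta$ is independent of $j$. By \eqref{domination}, $\beta$ is bounded by a multiple of $\alpha$, so $\mu'$ is supported on $\Gamma$.

Note that every translate $t_z^*\ol\theta$ has curvature $g\mu$ on $\iota(C)$. For $z=0$ this follows from \eqref{pullback}. In general, the theorem of the square gives $t_{nz}^*\ol\theta=\ol\theta+n(t_z^*\ol\theta-\ol\theta)$ up to a constant factor in the metric. This is semipositive for all $n\in\ZZ$, so $t_z^*\ol\theta-\ol\theta$ has curvature zero on $\iota(C)$.

Let $h$ be the Green's function of $\theta$ defined by $\ol\theta$. Take $x\in Y(\ol F)$ with $s(x)\neq0$, put $D=\sum_jx_j$, and define $f:C\to J$ by $f(y)=\sigma(x)-\iota(y)$. We have $f(y)\in\theta$ if and only if $h^0(D-y)>0$, that is, $y\in D$. Since $f^*\theta$ has degree $g$, it equals $D$. As $\ol\theta$ is symmetric, $h\circ f$ and $\sum_jG(x_j,\cdot)$ are Green's functions of $D$ with the same curvature $g\mu$. They therefore differ by a constant. So, for fixed $y,y'\in C(\ol F)$,
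$$h(\sigma(x)-\iota(y))-h(\sigma(x)-\iota(y'))=\sum_j\big(G(x_j,y)-G(x_j,y')\big).$$
By continuity, this holds for all $x\in Y^\an$ outside a proper Zariski closed subset.

Integrate against $\beta$. The left-hand side gives $0$ by (H). By (Z2), the continuous function $t\mapsto\int G_\Gamma(\cdot,t)\,d\mu'$ then takes the same value at $\tau y$ and $\tau y'$. Such points are dense in $\Gamma$, so the function is constant. Its Laplacian $\mu'-\mu$ is thus zero.
\end{proof}

\begin{lem}\label{unit}
We have $\|s\|_0=1$ almost everywhere for $\beta$.
\end{lem}

\begin{proof}
The map $\sigma$ identifies the quotient of $\{s\neq0\}$ by the symmetric group with a dense open subset $J'$ of $J$, and $\|s\|_0$ descends to a continuous function on $J'^{\,\an}$. By (H), it suffices to show that this function equals $1$ at each point $z+\zeta$. Enlarging $F$, assume that $z\in J(F)$.

Let $\CCC$ be the minimal regular model of $C$, with special fiber $C_0$. Its dualizing sheaf is pulled back from the stable model, so it defines the same $\Lambda$ and $\|\cdot\|_0$. We have $\CG=\Pic^0_{\CCC/R}$ \cite[\S9.5, Thm. 4]{BLR}. Let $R'$ be the local ring of $\CG$ at the generic point of $\CG_\kappa$. It is the discrete valuation ring defining $\zeta$. The scheme $\CCC_{R'}$ is regular, as $\CG$ is smooth over $R$. It carries a tautological line bundle $\CT$, as $\CCC$ has a section.

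The point $z+\zeta$ corresponds to the unique effective divisor $x_1+\dots+x_g$ in the class $g\xi+z+\CT$ on the generic fiber of $\CCC_{R'}$. Let $\CD$ be its closure in $\CCC_{R'}$, with special fiber $D_0$. Extend $g\xi+z$ to a line bundle $\CZ$ on $\CCC$. Then $\CO(\CD)$ and $\CZ+\CT$ differ by a vertical divisor. This divisor comes from $\CCC$, since $\kappa$ is algebraically closed, and we absorb it into $\CZ$. It follows that the Abel map
$$\Div^g_{C_0/\kappa}\longrightarrow\Pic_{C_0/\kappa}$$
sends $D_0$ to a generic point of the target, which has pure dimension $g$.

Here the source is the scheme of effective Cartier divisors of degree $g$. The divisors consisting of $g$ distinct smooth points are dense in it, because a divisor with local equation $f=0$ at a node deforms to $f=\epsilon$, which misses the node. So the source also has pure dimension $g$. Hence $D_0$ is one of its generic points, and the fiber of the Abel map through $D_0$ is finite.

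The first fact shows that $x_1,\dots,x_g$ reduce to distinct smooth points of $C_0$. The second shows that $h^0(D_0)=1$, since the geometric fiber is a non-empty open subset of $\PP H^0(\CO(D_0))$. By Riemann--Roch, no nonzero section of $\omega_{C_0}$ vanishes at all these $g$ points. Thus $\det(\eta_j(x_l))$ has nonzero reduction, and $\|s(x)\|_0=1$.
\end{proof}

By the two lemmas,
\begin{equation}\label{positive}
\psi=\int-\log\|s\|_0\;d\alpha,
\end{equation}
with a non-negative integrand. This settles the case of good reduction. In the case of bad reduction, it is enough to look at one node.

\begin{lem}\label{small}
Let $e$ be a longest edge of $\Gamma$. There are a member $\eta$ of an $R$-basis of $\Lambda$ and a closed set $U\subset\Gamma$ such that
$$\mu(U)\geq\frac1{9g^2},\qquad -\log\|\eta\|_0\geq\frac{\ell(e)}3\quad\text{on }U.$$
\end{lem}

\begin{proof}
Now let $\CCC$ denote the stable model, and let $uw=a$ be the local equation of the node corresponding to $e$. Note that $\ell(\Gamma)\leq3g\,\ell(e)$.

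Suppose that $e$ is not a bridge, and let $U$ be its middle third. By (Z1), we have $\mu(U)\geq\ell(e)/(3g\,\ell(\Gamma))\geq1/(9g^2)$. Every element of $\Lambda$ has an expansion
$$\Big(b_0+\sum_{n\geq1}(b_nu^n+b_n'w^n)\Big)\frac{du}u$$
at the node, with coefficients in $R$. As $\Lambda$ has rank $g>1$, the linear form $b_0$ vanishes on a member $\eta$ of a basis. On $U$ we have $|u|,|w|\leq|a|^{1/3}$ and $\|du/u\|_0=1$. So $\|\eta\|_0\leq|a|^{1/3}$ there.

Suppose that $e$ is a bridge. Its interior has measure zero by (Z1), so one of the two components of the complement, say $U$, has $\mu(U)\geq1/2$. Over $A=R/aR$, the equation of the node becomes $uw=0$. Hence $\CCC_A$ is the union of two nodal curves $Z_1,Z_2$ over $A$, glued along a section. Number them so that $U$ reduces into $Z_1\setminus Z_2$. By stability, $Z_2$ has positive arithmetic genus, so $\omega_{Z_2/A}$ has a section with nonzero reduction to $\kappa$. Having no pole at the node, it extends by zero to an element of
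$$H^0(\CCC_A,\omega_{\CCC_A/A})=\Lambda/a\Lambda.$$
Any lift $\eta\in\Lambda$ belongs to a basis and is divisible by $a$ on $\CCC\setminus Z_2$. So $\|\eta\|_0\leq|a|$ on $U$.
\end{proof}

Compute $s$ in a basis containing $\eta$. Each term of the determinant has a factor $\eta(x_l)$. So $-\log\|s\|_0\geq\ell(e)/3$ whenever all the $x_l$ lie in $U$, and \eqref{positive} gives
$$\psi\geq\mu(U)^g\,\frac{\ell(e)}3\geq\frac{\ell(\Gamma)}{9g\,(9g^2)^g}.$$
This completes the proofs of Proposition \ref{lower} and Theorem \ref{single}.

\section{Bigness of the admissible canonical bundle} \label{sec big}

We now prove Theorem \ref{main}. Nefness was noted in \S\ref{sec def}. Put $d=\dim S$. Since $\ol T$ and $\ol N$ are nef, \eqref{definition} gives
$$\big(4g(g-1)\,\ol\omega_{X/S,a}\big)^{d+1}\geq\ol T\cdot(\pi^*\ol N)^d=8g(g-1)^2\,\ol N^d.$$
So it suffices to prove that $\ol N^d>0$. For $d=0$, the theorem just says that $2g-2>0$, and we assume $d\geq1$.

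\subsection{A numerical criterion} \label{sec criterion}

For $k=\ZZ$, write $\wt L$ for the adelic line bundle on $S_\QQ/\QQ$ induced by an adelic line bundle $\ol L$ on $S/\ZZ$.

\begin{lem}\label{criterion}
Let $\ol L$ be a nef adelic line bundle on $S/k$.
\begin{enumerate}[(1)]
\item Let $k$ be a field, and let $H$ be a nef $\QQ$-line bundle on a projective model of $S$. If $\wh\deg(\ol L|_y)\geq H\cdot\ol{\{y\}}$ for all $1$-dimensional points $y\in S$, then $\ol L^d\geq H^d$.
\item Let $k=\ZZ$ and $c>0$. If $\wh\deg(\ol L|_y)\geq c\,[\QQ(y):\QQ]$ for all closed points $y\in S_\QQ$, then $\ol L^d\geq c\,\wt L^{d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first reduce to projective models. By the definition of nefness, there is a strongly nef $\ol M$ such that $\ol L+\frac1n\ol M$ is strongly nef for all $n\geq1$. These bundles also satisfy the hypothesis, so we may assume that $\ol L$ is strongly nef.

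Then $\ol L$ is a limit of nef (hermitian) $\QQ$-line bundles $\ol L_n$ on projective models, with $\ol L\leq\ol L_n+\epsilon_n\ol E$ for a boundary divisor $\ol E$ and positive rationals $\epsilon_n\to0$. Choose a nef $\ol A$ on the model of $\ol E$ such that $\ol A-\ol E$ is effective. The bundles $\ol L_n+\epsilon_n\ol A$ are nef, they satisfy the hypothesis on a dense open subset, and their intersection numbers converge to those of $\ol L$. So we may assume that $\ol L$ (and $H$) is a nef bundle on one projective model, and that the hypothesis holds on a dense open subset $V$.

In case (1), a product of $d-1$ ample classes is represented by an effective rational $1$-cycle all of whose components meet $V$. So $\ol L-H$ has non-negative degree on such a product, and by continuity on any product of $d-1$ nef classes. Hence
$$\ol L^d-H^d=\sum_{j=0}^{d-1}(\ol L-H)\cdot\ol L^j\cdot H^{d-1-j}\geq0.$$

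In case (2), adding a small multiple of an ample hermitian line bundle, we may assume that $\wt L$ is ample. Zhang's theorem \cite[Thm. 1.10]{Zha2} then states that $\ol L^d\geq(e_1+\dots+e_d)\,\wt L^{d-1}$, where the $e_j$ are the successive minima of the height defined by $\ol L$. All of them are non-negative by nefness, and the essential minimum $e_1$ is at least $c$.
\end{proof}

\subsection{The geometric case} \label{sec geometric}

Let $k$ be a field. By the projection formula, we may replace $S$ by a normal variety that is dominant and generically finite over it. The stack of stable curves is proper \cite{DM} and has a finite cover by a scheme \cite[Thm. 16.6]{LMB}. So we may assume that $X\to S$ extends to a stable curve over a projective model $\ol S$ of $S$.

The Hodge line bundle $\lambda$ of this stable curve is nef and big on $\ol S$. Indeed, a multiple of it is the pull-back of an ample line bundle on the minimal compactification of the moduli space of principally polarized abelian varieties \cite[V, Thm. 2.3]{FC}. The map from $\ol S$ to that compactification is generically finite, by maximal variation and Torelli's theorem.

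Take the constant $c$ of Theorem \ref{single} to be rational. By \eqref{fiber} and Theorem \ref{single}(2), Lemma \ref{criterion}(1) applies to $\ol N$ and $H=c\lambda$. Therefore
$$\ol N^d\geq c^d\lambda^d>0.$$

\subsection{The arithmetic case}

Let $k=\ZZ$. The bundle $\wt N$ is the one that \eqref{definition} attaches to the family $X_\QQ\to S_\QQ$ over the field $\QQ$. This family has maximal variation, so $\wt N^{d-1}>0$ by the geometric case.

Theorem \ref{single}(1) gives $\ol\omega_{C/K,a}^2\geq c\,[K:\QQ]$ for every curve of genus $g$ over a number field, since semistable reduction is reached after a finite extension. By \eqref{fiber} and Lemma \ref{criterion}(2),
$$\ol N^d\geq c\,\wt N^{d-1}>0.$$
The proof of Theorem \ref{main} is complete. \qed

\end{document}
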